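\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A lifting approach to Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mazorchuk's theorem that Kostant's problem has a
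positive answer for the simple highest weight modules attached to a set of
simple integral roots and a root in this set. Each ad-finite endomorphism of
such a module is lifted to a Verma module, and the lifting is done over a Levi
subalgebra, where the Verma module is projective. The proof covers
non-integral weights and relies only on textbook facts about category
$\mathcal{O}$ and on the theorems of Kostant and Duflo.
\end{abstract}

\section{Introduction and notation}\label{s1}

Consider a finite-dimensional semi-simple Lie algebra
$\fg=\mathfrak{n}_-\oplus\fh\oplus\mathfrak{n}_+$ over $\mathbb{C}$ and its
enveloping algebra $U(\fg)$. Given $\fg$-modules $M$ and $N$, write $\LL(M,N)$
for the space of those linear maps $M\to N$ which generate a
finite-dimensional module under the adjoint action of $\fg$. Elements of
$U(\fg)$ act on $M$ by such maps, and Kostant's problem (see \cite{Jo}) asks:

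\medskip
{\em When does every element of $\LL(M,M)$ come from $U(\fg)$?}
\medskip

If this is the case, $M$ is called {\em Kostant positive}. Verma modules are
Kostant positive by \cite[Corollary~6.4]{Jo}, but simple highest weight modules
need not be, see \cite[9.5]{Jo}. Gabber and Joseph \cite[Theorem~4.4]{GJ} found
a family of Kostant positive simple modules indexed by sets of simple roots,
and Mazorchuk \cite{M1} found a second family, described in
Theorem~\ref{tmain} below. For the later history we refer to \cite{M2}.

The proof in \cite{M1} uses derived twisting functors, the classification of
projective functors, the Kazhdan--Lusztig theorem and, for non-integral
weights, Soergel's equivalence of blocks. The closest later work is that of
K{\aa}hrstr\"om \cite{Ka}. He compares Kostant's problem for a Levi subalgebra
with that for $\fg$, and in the principal block this reduces
Theorem~\ref{tmain} to the module indexed by a simple reflection. That module
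is treated in \cite[Section~4]{M1} and, in type $A$, also in \cite{KM}. The
reduction itself still needs derived twisting functors and tilting modules, see
\cite[Proposition~4.3]{Ka}.

Here we avoid all of these tools. The simple module in question is a
subquotient of a Verma module, and we lift its ad-finite endomorphisms directly
to that Verma module. A formula for homomorphisms between induced modules moves
this lifting problem to a Levi subalgebra. There it is solved by projectivity
and the vanishing of one $\Ext^1$. Non-integral weights require one further
step, which is an $\mathfrak{sl}_2$-computation.

Several ingredients are borrowed. For the principal block, the formula just
mentioned is \cite[Proposition~4.1]{Ka}. We derive it by the classical
comparison of induced and coinduced modules (cf.\ \cite{CD}), and what we
exploit is its naturality. The module $D/K$ of Section~\ref{s3} occurs in the
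proof of \cite[Lemma~8]{M1}, and embedding a simple module into a quotient of
the dominant Verma module is the starting point of \cite{KM}. The use of
non-integral simple reflections in Section~\ref{s5} follows
\cite[Section~2]{CMW}, which builds on \cite{Ar,Mt}.

We write $R$ for the root system, $B$ for its basis, $W$ for the Weyl group and
$e$ for the identity of $W$. A root $\gamma$ has a root vector $X_\gamma$, a
coroot $H_\gamma=[X_\gamma,X_{-\gamma}]$ and a reflection $s_\gamma$. As usual,
$\rho$ is the half-sum of the positive roots and
$w\cdot\mu=w(\mu+\rho)-\rho$. The Verma module of highest weight $\mu$ is
$\Delta(\mu)$, and $L(\mu)$ is its simple top. The roots $\gamma$ with
$\lambda(H_\gamma)\in\mathbb{Z}$ form a root system $R_\lambda$, with Weyl group
$W_\lambda$ and with a basis $B_\lambda$ consisting of positive roots. The
weight $\lambda$ is {\em regular and relatively dominant} if
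$(\lambda+\rho)(H_\gamma)>0$ for all $\gamma\in B_\lambda$. For
$S\subset B_\lambda$, the reflections in the roots of $S$ generate a group
$W_\lambda^S$, whose longest element is denoted by $w_\lambda^S$. Our goal is
the following result, which is \cite[Theorem~1]{M1}:

\begin{theorem}\label{tmain}
Suppose that $\lambda\in\fh^*$ is regular and relatively dominant and that
$\alpha\in S\subset B_\lambda$. Then $L(\mathbf{w}\cdot\lambda)$ is Kostant
positive for $\mathbf{w}=s_\alpha w_\lambda^Sw_\lambda^{B_\lambda}$.
\end{theorem}

Section~\ref{s2} lists the facts which we quote. Section~\ref{s3} solves the
lifting problem for a dominant Verma module. Section~\ref{s4} deduces
Theorem~\ref{tmain} when $S$ is cut out by a standard Levi subalgebra, which is
always so for integral $\lambda$. Section~\ref{s5} removes this restriction.

\section{Preliminaries about the category $\mathcal{O}$}\label{s2}

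Throughout, $V$ stands for a finite-dimensional $\fg$-module and $V_\eta$ for
its weight spaces. We need two facts about the adjoint action.

\begin{enumerate}[(I)]
\item\label{f1} There is an isomorphism
$\Hom_\fg(V,\LL(M,N))\cong\Hom_\fg(V\otimes M,N)$, natural in $M$ and $N$, see
\cite[6.8]{Ja}.
\item\label{f2} (Kostant, Duflo) For every weight $\mu$, the space
$\Hom_\fg(V,U(\fg)/\Ann\Delta(\mu))$ has dimension $\dim V_0$, see
\cite[8.2--8.4]{Di}.
\end{enumerate}

Now let $\fl\supset\fh$ be a standard Levi subalgebra of $\fg$, possibly $\fg$
itself, and let $\mathcal{O}$ be its BGG category. Let $\nu$ be a regular and
relatively dominant weight for $\fl$. Denote by $S$ the basis of its integral
root system in $\fl$ and by $W^S$ the corresponding Weyl group, with Bruhat
order $\leq$. For $y\in W^S$, let $\Delta_y$ and $L_y$ be the Verma module and
the simple module over $\fl$ of highest weight $y\cdot\nu$.

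\begin{enumerate}[(I)]
\setcounter{enumi}{2}
\item\label{f3} The modules whose composition factors are among the $L_y$ form
a direct summand $\mathcal{B}$ of $\mathcal{O}$. The Verma modules in
$\mathcal{B}$ are the $\Delta_y$, and other Verma modules have no component in
$\mathcal{B}$, see \cite[4.9]{Hu}.
\item\label{f4} The modules $\Delta_e$ and $V\otimes\Delta_e$ are projective in
$\mathcal{O}$, see \cite[3.8]{Hu}.
\item\label{f5} Each $\Delta_y$ is a submodule of $\Delta_e$. We have
$[\Delta_y:L_y]=1$, and $[\Delta_y:L_x]=0$ unless $x\geq y$, see
\cite[4.6 and 5.1]{Hu}.
\item\label{f6} For $\gamma\in S$, translation to the $\gamma$-wall is an exact
functor $T_\gamma$ on $\mathcal{B}$ which takes Verma modules to Verma modules.
We have $T_\gamma\Delta_x\cong T_\gamma\Delta_y$ exactly when
$x\in\{y,ys_\gamma\}$, and $T_\gamma L_y=0$ exactly when $ys_\gamma>y$, see
\cite[4.12]{Ja} or \cite[7.6 and 7.9]{Hu}.
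\end{enumerate}

\section{Lifting to the dominant Verma module}\label{s3}

We keep $\fl$, $\nu$ and $S$ as above and put $D=\Delta_e$, $J=\Rad D$ and
$F=D/J=L_e$. Fix $\alpha\in S$ and let $s=s_\alpha$.

\begin{proposition}\label{plift}
There is a submodule $K\subset J$ with $J/K\cong L_s$ such that, for every $V$,
restriction to $V\otimes J$ and projection to $D/K$ give a surjection
\[
\Hom_\fl(V\otimes D,D)\tto\Hom_\fl(V\otimes J,D/K).
\]
\end{proposition}

We first record two properties of $F$. For integral $\nu$ they are familiar,
because $F$ is then the only finite-dimensional simple module in $\mathcal{B}$.

\begin{lemma}\label{lF}
We have $J=\sum_{\gamma\in S}\Delta_{s_\gamma}$. Moreover, every composition
factor of $V\otimes F$ which lies in $\mathcal{B}$ is isomorphic to $F$.
\end{lemma}

\begin{proof}
By \eqref{f6}, $F$ is the only simple module in $\mathcal{B}$ killed by all
$T_\gamma$, and $T_\gamma$ kills $D/\Delta_{s_\gamma}$. So all composition
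factors of $D/\sum_\gamma\Delta_{s_\gamma}$ are isomorphic to $F$. Since
$[D:F]=1$, the first claim follows.

Write $\ch F=\sum_y a_y\ch\Delta_y$, where $a_e=1$. From $T_\gamma F=0$ we get
$a_{ys_\gamma}=-a_y$, and hence $a_y=\sgn(y)$. Now we use Brauer's argument. As
$\ch V$ is $W^S$-invariant,
\[
\ch(V\otimes F)=\sum_\eta\dim V_\eta
\sum_{y\in W^S}\sgn(y)\ch\Delta^\fl\big(y\cdot(\nu+\eta)\big),
\]
where $\Delta^\fl$ denotes Verma modules over $\fl$. If $\nu+\eta=x\cdot\nu$
with $x\in W^S$, the inner sum equals $\sgn(x)\ch F$. Otherwise it contributes
nothing to $\mathcal{B}$, by \eqref{f3}. Thus the character of the component of
$V\otimes F$ in $\mathcal{B}$ is a multiple of $\ch F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plift}]
Put $K=\Rad\Delta_s+\sum_{\gamma\in S\setminus\{\alpha\}}\Delta_{s_\gamma}$.
Then $[K:L_s]=0$ by \eqref{f5}, so Lemma~\ref{lF} gives $J/K\cong L_s$ and
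$[J:L_s]=1$. As $[J:F]=0$, every homomorphism $J\to D/K$ takes values in $J/K$.
Therefore $\Hom_\fl(J,D/K)$ is one-dimensional, spanned by the restriction of
the projection $D\to D/K$. Since $D$ is projective, this means that
$\Ext^1_{\mathcal{O}}(F,D/K)=0$. By Lemma~\ref{lF} and \eqref{f3} we conclude
that
\[
\Ext^1_{\mathcal{O}}(V\otimes F,D/K)=0.
\]
Hence every homomorphism $V\otimes J\to D/K$ extends to $V\otimes D$. The
extension lifts to $D$ because $V\otimes D$ is projective.
\end{proof}

\section{Proof of Theorem~\ref{tmain}: the Levi case}\label{s4}

Let $\lambda$, $S$ and $\alpha$ be as in Theorem~\ref{tmain}. The set
$B_\lambda$ is linearly independent, so we can choose $z\in\fh$, on which all
roots take real values, such that
\begin{equation}\label{ez}
\gamma(z)=0\ \text{ for }\gamma\in S,\qquad
\gamma(z)>0\ \text{ for }\gamma\in B_\lambda\setminus S.
\end{equation}
Let $n(z)$ be the number of positive roots $\gamma\in R$ with $\gamma(z)<0$.
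For integral $\lambda$ we have $B_\lambda=B$ and hence $n(z)=0$.

\begin{proposition}\label{plevi}
If $n(z)=0$, then $L(\mathbf{w}\cdot\lambda)$ is Kostant positive.
\end{proposition}

Assume that $n(z)=0$. Decompose $\fg=\fu_-\oplus\fl\oplus\fu_+$ according to
the signs of the eigenvalues of $\ad z$, and put $\fp_\pm=\fl\oplus\fu_\pm$.
Then $\fl$ is a standard Levi subalgebra, so its Weyl group has the same dot
action for $\fl$ as for $\fg$. Put
\[
\mu=w_\lambda^{B_\lambda}\cdot\lambda,\qquad \nu=w_\lambda^S\cdot\mu,
\qquad\text{so that}\qquad \mathbf{w}\cdot\lambda=s\cdot\nu .
\]
By \eqref{ez}, the integral root system of $\nu$ in $\fl$ has basis $S$. Since
$\mu$ is regular and antidominant, $\nu$ is regular and relatively dominant for
$\fl$, and Section~\ref{s3} applies. For an $\fl$-module $N$ let
$\Ind N=U(\fg)\otimes_{U(\fp_+)}N$, where $\fu_+N=0$. The functor $\Ind$ is
exact and $\Ind D=\Delta(\nu)$. Two lemmas about it are needed.

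\begin{lemma}\label{lind}
Let $N$ and $Y$ be subquotients of $D$.
\begin{enumerate}[{\rm(a)}]
\item\label{linda} Each non-zero submodule of $\Ind N$ has non-zero
intersection with $1\otimes N$.
\item\label{lindb} There is an isomorphism, natural in $Y$ and $N$,
\[
\Hom_\fg\big(V,\LL(\Ind Y,\Ind N)\big)\cong\Hom_\fl(V\otimes Y,N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ind N=(1\otimes N)\oplus\fu_-\Ind N$. On the first summand $z$ acts
by $\nu(z)=\mu(z)$, and on the second its eigenvalues lie in
$\mu(z)-\mathbb{R}_{>0}$. A non-zero submodule of $\Ind N$ contains a highest
weight vector. By \eqref{f3} for $\fg$, the weight of this vector lies in
$W_\lambda\cdot\lambda$, which is contained in
$\mu+\mathbb{Z}_{\geq0}B_\lambda$ as $\mu$ is antidominant. By \eqref{ez}, the
eigenvalue of $z$ on the vector lies in $\mu(z)+\mathbb{R}_{\geq0}$. So the
vector belongs to $1\otimes N$, which proves \eqref{linda}.

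Let $C$ be the sum of the weight spaces of the coinduced module
$\Hom_{U(\fp_-)}(U(\fg),N)$, where $\fu_-N=0$. By the PBW theorem, $C$ and
$\Ind N$ have the same character. The projection
$\Ind N\to\Ind N/\fu_-\Ind N=N$ is a $\fp_-$-homomorphism. It therefore yields
a $\fg$-homomorphism $\Ind N\to C$, natural in $N$ and injective on
$1\otimes N$. This map is injective by \eqref{linda}, and hence bijective.
Frobenius reciprocity now gives
\[
\Hom_\fg(Z,\Ind N)\cong\Hom_\fl(Z/\fu_-Z,N)
\]
for every weight $\fg$-module $Z$. Take $Z=V\otimes\Ind Y$. By the tensor
identity, $Z\cong U(\fg)\otimes_{U(\fp_+)}(V\otimes Y)$, and so
$Z/\fu_-Z\cong V\otimes Y$, naturally in $Y$. Together with \eqref{f1} this
proves \eqref{lindb}.
\end{proof}

The next lemma is a special case of \cite[Corollary~6.4]{Jo}. It follows at
once from Lemma~\ref{lind}.

\begin{lemma}\label{lverma}
The module $\Delta(\nu)$ is Kostant positive.
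\end{lemma}

\begin{proof}
By Lemma~\ref{lind}\eqref{lindb} and the projectivity of $D$,
\[
\dim\Hom_\fg\big(V,\LL(\Delta(\nu),\Delta(\nu))\big)
=\dim\Hom_\fl(D,V^*\otimes D)=[V^*\otimes D:F].
\]
The only Verma module with $F$ as a composition factor is $D$, so this number
is $\dim V_0$. By \eqref{f2}, the submodule $U(\fg)/\Ann\Delta(\nu)$ has the
same multiplicities as $\LL(\Delta(\nu),\Delta(\nu))$, and the two coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plevi}]
Take $K$ from Proposition~\ref{plift}. The module
$L=\Ind J/\Ind K\cong\Ind L_s$ is simple by Lemma~\ref{lind}\eqref{linda}, so
$L\cong L(\mathbf{w}\cdot\lambda)$. Consider the natural maps
\[
U(\fg)\longrightarrow\LL(\Ind D,\Ind D)\longrightarrow
\LL\big(\Ind J,\Ind(D/K)\big).
\]
The first is onto by Lemma~\ref{lverma}. By Lemma~\ref{lind}\eqref{lindb}, the
functor $\Hom_\fg(V,{}_-)$ turns the second into the surjection of
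Proposition~\ref{plift}. As both modules are semi-simple under the adjoint
action, the second map is onto as well.

Now let $\varphi\in\LL(L,L)$. The composition
\[
\Ind J\tto L\overset{\varphi}{\longrightarrow}L\hookrightarrow\Ind(D/K)
\]
is ad-finite, so it has the form $m\mapsto um+\Ind K$ for some $u\in U(\fg)$.
This $u$ acts on $L$ as $\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{tmain}: the general case}\label{s5}

It remains to decrease $n(z)$, which we do by means of the next lemma. The
module $L'$ in its proof is, up to an automorphism of $\fg$, the image of $L$
under Arkhipov's functor \cite{Ar} for a non-integral root. Its identification
is known from \cite[Theorem~2.1]{CMW}; we include a direct argument.

\begin{lemma}\label{lrefl}
Let $\beta\in B$ and $\eta\in\fh^*$ satisfy $\eta(H_\beta)\notin\mathbb{Z}$. If
$L(s_\beta\cdot\eta)$ is Kostant positive, then so is $L(\eta)$.
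\end{lemma}

\begin{proof}
Put $L=L(\eta)$, $A=\LL(L,L)$ and $f=X_{-\beta}$, and let $L^+$ be the kernel
of $X_\beta$ on $L$. No eigenvalue of $H_\beta$ on $L$ is an integer. Hence,
over the copy of $\mathfrak{sl}_2$ attached to $\beta$, the module $L$ is a
direct sum of simple Verma modules. In particular, $f$ acts injectively and
$L=\bigoplus_{k\geq0}f^kL^+$. Since $\ad f$ is locally nilpotent on $U(\fg)$
and on $A$, the powers of $f$ form an Ore set in both algebras, see
\cite[Lemma~4.2]{Mt}. So both algebras act, compatibly, on the localization
$L_f=\bigoplus_{k\in\mathbb{Z}}f^kL^+$ and on $L'=L_f/L$.

We claim that $L'$ is a simple $\fg$-module. As $f$ is locally nilpotent on
$L'$, a non-zero submodule contains the class of $f^{-1}v$ for some non-zero
weight vector $v\in L^+$. If $H_\beta v=cv$, then
\[
X_\beta f^kv=k(c-k+1)f^{k-1}v\qquad(k\in\mathbb{Z}).
\]
Since $c\notin\mathbb{Z}$, the submodule contains the classes of all $f^kv$
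with $k<0$. These vectors generate $L_f$, by the Ore condition and the equality
$L=U(\fg)v$. This proves the claim.

If $v$ is the highest weight vector of $L$, the class of $f^{-1}v$ is non-zero
and has weight $\eta+\beta$. It is killed by $f$ and, for weight reasons, by
$X_\gamma$ for all positive roots $\gamma\neq\beta$. Thus twisting $L'$ by an
automorphism of $\fg$ which induces $s_\beta$ on $\fh$ gives the simple module
of highest weight $s_\beta(\eta+\beta)=s_\beta\cdot\eta$. It follows that $L'$
is Kostant positive.

The action of $A$ on $L'$ is an algebra homomorphism $A\to\LL(L',L')$ which is
compatible with the maps from $U(\fg)$. As $U(\fg)$ maps onto $\LL(L',L')$, it
suffices to show that this homomorphism is injective. Its kernel is stable
under $\ad f$. If the kernel is non-zero, it therefore contains some $a\neq0$
commuting with $f$. But then $aL=f^kaf^{-k}L\subset f^kL$ for all $k\geq0$,
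which forces $a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
We use induction on $n(z)$, for all $(\lambda,S,\alpha,z)$ simultaneously. The
case $n(z)=0$ is Proposition~\ref{plevi}. If $n(z)>0$, there is $\beta\in B$
with $\beta(z)<0$, and $\beta\notin R_\lambda$ by \eqref{ez}. The reflection
$s_\beta$ permutes the positive roots other than $\beta$. Hence it maps
$B_\lambda$ onto $B_{s_\beta\cdot\lambda}$, and $n(s_\beta z)=n(z)-1$. The
quadruple
\[
(s_\beta\cdot\lambda,\ s_\beta S,\ s_\beta\alpha,\ s_\beta z)
\]
thus satisfies the hypotheses of Theorem~\ref{tmain} and condition \eqref{ez},
with $s_\beta\mathbf{w}s_\beta$ in the role of $\mathbf{w}$. By induction,
$L(s_\beta\cdot(\mathbf{w}\cdot\lambda))$ is Kostant positive. Since
$R_{\mathbf{w}\cdot\lambda}=R_\lambda$ does not contain $\beta$,
Lemma~\ref{lrefl} shows that $L(\mathbf{w}\cdot\lambda)$ is Kostant positive.
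\end{proof}

\end{document}
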